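\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Ell}{\mathcal{E}ll}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{McKay correspondence for elliptic genera via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
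We give a short proof of the theorem of Borisov and Libgober which
identifies the orbifold elliptic class of a Kawamata log-terminal pair
with the elliptic class of its quotient. Both the theorem and the
independence of its two sides from the resolution follow from one
localization formula and the residue theorem on an elliptic curve.
Weak factorization and toroidal geometry are not used. The argument
also covers quotients by normal subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The McKay correspondence compares invariants of an action of a finite
group $G$ on a variety $X$ with invariants of a resolution of $X/G$.
Its numerical prototype is the formula of Dixon, Harvey, Vafa and Witten
(cf. \cite{DHVW}), which gives the Euler characteristic of a crepant
resolution as $\frac1{|G|}\sum_{gh=hg}\chi(X^{g,h})$. Batyrev
\cite{Batyrev} used motivic integration to prove a version of it for
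$E$-functions of log-terminal pairs. The analogous statement for the
two-variable elliptic genus was conjectured by Borisov and Libgober in
\cite{BL1}. They proved it in \cite[Theorem 5.3]{BL2} in the following
stronger form. If $G$ acts effectively on a Kawamata log-terminal pair
$(X,D)$ and $\psi\colon X\to X/G$ is the quotient map, then
\begin{equation}\label{mckay}
\psi_*\Ell_{orb}(X,D,G;z,\tau)=\Ell(X/G,D/G;z,\tau)
\end{equation}
in the Chow group of $X/G$.

The proof in \cite{BL2} has two parts. The first shows that the two sides
of \eqref{mckay} are well defined. It consists of a blowup formula and a
refinement of the equivariant weak factorization theorem of \cite{AKMW}.
The second replaces $\psi$ by a toroidal morphism, describes the
pushforward by means of piecewise polynomial functions on polyhedral
complexes, and concludes with a theta function identity in several
variables. The equivariant version due to Waelder \cite{Waelder1} and the
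recent analytic version due to Han and K.~Liu \cite{HanLiu} follow the
same two-part plan.

The purpose of this paper is to replace both parts by a single argument.
Apart from the basic properties of log-terminal pairs and of equivariant
Chow groups, it needs only resolution of singularities, and no result of
\cite{BL1} or \cite{BL2} is used. We prove \eqref{mckay} in Theorem
\ref{main}, together with its extension to quotients by normal subgroups,
which was proposed in \cite[Section 7]{BL2}.

The idea is as follows. Given a smooth $G$-variety $Y$ which maps to a
resolution $Z$ of the quotient, we modify $Z\times\PP^1$ to a smooth
orbifold with a $\CC^*$-action whose source is $[Y/G]$ and whose sink is
$Z$. By localization, the difference of the two elliptic classes is a sum
of residues coming from the other fixed components. We do not need to know
what these components are. Each of them lies in the locus where an
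invariant form trivializes the log canonical bundle, so its contribution
is an elliptic function of the equivariant parameter. The sum over
commuting pairs collects every residue of this function exactly once, and
is therefore zero.

Several of the ingredients have been used before. The residue theorem is
applied to a blowup with smooth center in \cite{BL1}, \cite{BL2} and
\cite{Wang}. For such a blowup, Waelder \cite{Waelder2} gave a proof based
on rigidity, and Han and K.~Liu \cite{HanLiu} use circle localization on the
deformation to the normal cone. H.~Liu \cite{Liu} combined the master
spaces of Thaddeus \cite{Thaddeus} with the residue theorem to prove the
invariance of the elliptic genus across balanced walls with weights
$\pm1$. The last two arguments are the closest to ours. Treating a torsion
point of the elliptic curve by means of the fixed locus of a finite
subgroup goes back to Bott and Taubes \cite{BT}. The blowup of
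$Z\times\PP^1$ with which we begin is W\l odarczyk's birational cobordism
(cf. \cite{Wlodarczyk}, \cite[Section 2]{AKMW}), and the description of an
orbifold by means of divisors and their roots is familiar from
destackification (cf. \cite{Bergh}). What we add is a cobordism which joins
the two sides of \eqref{mckay}, and the observation that, with the right
boundary divisor and all twisted sectors included, none of its walls
contributes, whatever the weights. This is what makes it unnecessary to
factor anything into elementary steps.

Section \ref{sec.back} lists the results that we quote, and Section
\ref{sec.class} defines the elliptic classes. The master space is
constructed in Section \ref{sec.master}, and the residues are computed in
Section \ref{sec.push}. We deduce the main theorem in Section
\ref{sec.main} and mention some questions in Section \ref{sec.open}.

\section{Log-terminal pairs and torus actions}\label{sec.back}

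This section fixes the terminology and states the standard facts that
will be needed. Varieties are complex, separated and irreducible, but need
not be complete or quasiprojective. Chow groups have complex coefficients.

A \emph{pair} $(X,D)$ consists of a normal variety and a $\QQ$-divisor,
with coefficients of any sign, such that $m(K_X+D)$ is Cartier for some
$m>0$. We view local generators of $m(K_X+D)$ as rational $m$-canonical
forms. Let $Y\to X$ be a proper surjective generically finite morphism of
normal varieties. The \emph{pullback} of $(X,D)$ is the pair $(Y,\Delta)$
for which these forms pull back to local generators of $m(K_Y+\Delta)$.
A pair is Kawamata log-terminal if and only if its pullback is. For a
simple normal crossing divisor on a smooth variety, this condition says
that all coefficients are less than $1$, see \cite[2.30, 2.31, 5.20]{KM}.
If a finite group $N$ acts effectively on $(X,D)$, then the \emph{quotient
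pair} $(X/N,D/N)$ is the one whose pullback is $(X,D)$.

We use resolution of singularities in the following form. The
equivariance is a consequence of the functoriality proved in the
references.

\begin{theorem}[\cite{BM}, {\cite[Theorem 1.4]{BDMV}}]\label{res}
Let an algebraic group act on a variety $V$.

{\rm(a)} There is an equivariant sequence of blowups which makes $V$
smooth and is an isomorphism over its smooth locus.

{\rm(b)} Let $V$ be smooth and let $E$ be an invariant reduced divisor.
There is an equivariant sequence of blowups with smooth centers which
turns the preimage of $E$ into a simple normal crossing divisor, and is an
isomorphism over the open subset of $V$ where $E$ is already such a
divisor.
\end{theorem}

For a torus $\TT$ we use the equivariant Chow groups of \cite{EG} with
their usual properties: proper pushforward, flat pullback, Chern classes,
the excision sequence, the self-intersection formula and descent along
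principal bundles. The top Chern class is denoted by $e$.

\begin{theorem}[{\cite[Theorem 2.1]{Brion}}]\label{brion}
As a module over the symmetric algebra of the characters of $\TT$, the
group $A_*^\TT(V)$ is generated by the classes of invariant subvarieties
$V'$. The relations say that the divisor of a rational eigenfunction on
$V'$ of weight $\chi$ equals $\chi\cdot[V']$.
\end{theorem}

Since our coefficients are complex, $A_*^\TT(V)$ does not change when the
action is composed with an isogeny. If all stabilizers are finite, then
the weights of the eigenfunctions on each $V'$ have finite index among all
characters. In this case $A_*^\TT(V)$ is spanned by invariant subvarieties
as a vector space, so it is nonzero in only finitely many degrees. We also
recall that only finitely many subgroups of $\TT$ occur as stabilizers on
a given variety, and that the fixed locus of a finite group or of a torus
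in a smooth variety is smooth.

\section{Elliptic classes of smooth pairs}\label{sec.class}

Let $\theta(v)=\theta(v,\tau)$ be the odd Jacobi theta function. All we
need to know is that it has simple zeros at $\ZZ+\ZZ\tau$, no other zeros,
and satisfies
$$
\theta(v+1)=-\theta(v),\qquad
\theta(v+\tau)=-\ee^{-2\pi\ii v-\pi\ii\tau}\theta(v).
$$
The two sides of \eqref{mckay} are finite combinations of cycles with
coefficients meromorphic in $(z,\tau)$. So we may fix $\tau$ and
$z\notin\QQ+\QQ\tau$ and omit them from the notation. For rational numbers
$a>0$, $\alpha$ and $\beta$ we put
\begin{equation}\label{phi}
\Phi_a(x,\alpha,\beta)=
\frac{\theta(\frac x{2\pi\ii}+\alpha-\beta\tau-az)}
{\theta(\frac x{2\pi\ii}+\alpha-\beta\tau)}\,\ee^{2\pi\ii a\beta z},
\qquad \Psi_a=\frac{\Phi_a}{\Phi_1}.
\end{equation}
These functions depend only on $\alpha$ and $\beta$ modulo $\ZZ$, and
$\Psi_a$ is an invertible power series in $x$. The function $\Phi_1$ is
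regular at $x=0$ unless $\alpha$ and $\beta$ are integers, in which case
it has a simple pole with residue
$$
c=2\pi\ii\,\theta(-z)/\theta'(0)\neq0.
$$

Let $\Gamma$ be the product of a finite group and a torus $\TT$. We write
$\Com(\Gamma)$ for the set of pairs $\gamma=(g,h)$ of commuting elements
of finite order. A \emph{smooth $\Gamma$-pair} $(M,\Delta)$ is a smooth
$\Gamma$-variety with an invariant simple normal crossing divisor
$\Delta=\sum_k(1-a_k)E_k$, where the $a_k$ are positive rational numbers.

On each component of the fixed locus $M^\gamma$, an equivariant vector
bundle $V$ splits into eigenbundles of $g$ and $h$. A \emph{root} of $V$
is a triple $(x,\alpha,\beta)$, where $x$ is a $\TT$-equivariant Chern
root of the eigenbundle with eigenvalues $\ee^{2\pi\ii\alpha}$ and
$\ee^{2\pi\ii\beta}$. We write $\Phi_a(V)$ and $\Psi_a(V)$ for the
products over all roots. If a sheaf is the cokernel of an equivariant
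injection of locally free sheaves $V_1\to V_0$, then the value of $\Psi_a$
on it is defined as $\Psi_a(V_0)/\Psi_a(V_1)$. Another presentation
$V_1'\to V_0'$ gives the same value, because the fiber product of $V_0$
and $V_0'$ over the sheaf is an extension both of $V_0$ by $V_1'$ and of
$V_0'$ by $V_1$. We apply this to
$$
\mathcal N_a=\bigoplus_{a_k=a}\OO_{E_k}(E_k)=
{\rm Coker}\Bigl(\bigoplus_{a_k=a}\OO\to\bigoplus_{a_k=a}\OO(E_k)\Bigr),
$$
where $\Gamma$ may permute the summands.

\begin{definition}\label{class}
For a smooth $\Gamma$-pair and $\gamma\in\Com(\Gamma)$ we set
$$
\EE_\gamma(M,\Delta)=e(TM^\gamma)\,\Phi_1(TM)\prod_a\Psi_a(\mathcal N_a)
\ \in\ \prod_{i\geq0}A^i_\TT(M^\gamma).
$$
Here the first two factors are taken together, so that each Chern root $x$
of $TM^\gamma$ contributes the power series $x\Phi_1(x,0,0)$. If
$\Gamma=G$ is finite, the \emph{orbifold elliptic class} is
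$$
\Ell_{orb}(M,\Delta,G)=\frac1{|G|}\sum_{\gamma\in\Com(G)}
\EE_\gamma(M,\Delta)\ \in\ A_*(M),
$$
where each term is pushed forward to $M$. For the trivial group it is
denoted by $\Ell(M,\Delta)$.
\end{definition}

\begin{remark}\label{agree}
In \cite[Definition 3.2]{BL2} the pair is assumed to be $G$-normal, which
means that the stabilizer of a point preserves every $E_k$ through that
point. In this case a divisor $E_k$ which meets a given component of
$M^\gamma$ contributes
$\Psi_{a_k}(e_k,\epsilon_k(g),\epsilon_k(h))/\Psi_{a_k}(0,0,0)$, where
$(e_k,\epsilon_k(g),\epsilon_k(h))$ is the root of $\OO(E_k)$. The other
divisors contribute $1$. This is the formula of \cite{BL2} with
$\delta_k=a_k-1$. We will not need $G$-normality.
\end{remark}

\begin{lemma}\label{free}
Let $\Gamma_0$ be either a normal subgroup of the finite factor of
$\Gamma$ or a subtorus. Let $(M,\Delta)$ be a smooth
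$\Gamma/\Gamma_0$-pair, and let $p\colon M'\to M$ be a $\Gamma$-equivariant
map which is a principal $\Gamma_0$-bundle. For
$\gamma\in\Com(\Gamma/\Gamma_0)$, the preimage of $M^\gamma$ is the
disjoint union of the loci $(M')^{\gamma'}$ over the lifts
$\gamma'\in\Com(\Gamma)$ of $\gamma$. Only finitely many of them are
nonempty, and on each of them
$$
\EE_{\gamma'}(M',p^*\Delta)=c^{\dim\Gamma_0}\,p^*\EE_\gamma(M,\Delta).
$$
\end{lemma}

\begin{proof}
The stabilizer of a point of $M'$ maps isomorphically onto the stabilizer
of its image, and $\Gamma$ has finitely many elements of any given order.
This gives the statements about fixed loci. The sheaves $\mathcal N_a$ are
compatible with smooth pullback. The relative tangent bundle of $p$ is
equivariantly trivial, and each of its roots contributes $c$.
\end{proof}

\section{Master spaces of quotient morphisms}\label{sec.master}

In this section we construct the variety to which localization will be
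applied. Let $N$ be a normal subgroup of a finite group $G$, and put
$Q=G/N$ and $n=|N|$.

\begin{definition}\label{adm}
Let $(Y,\Delta_Y)$ be a quasiprojective smooth $G$-pair and let
$(Z,\Delta_Z)$ be a smooth $Q$-pair. A proper equivariant morphism
$f\colon Y\to Z$ is \emph{admissible} if $Y/N\to Z$ is birational,
$(Y,\Delta_Y)$ is the pullback of $(Z,\Delta_Z)$, and the following
conditions hold.

(i) There are effective $G$-invariant divisors $L_1,\ldots,L_r$ on $Y$
such that the stabilizer in $N$ of every point $y$ acts faithfully on
$\bigoplus_j\OO(L_j)|_y$.

(ii) Any two $N$-translates of a component of $\Delta_Y$ are equal or
disjoint.
\end{definition}

For trivial $N$ both conditions are automatic, with $r=0$.

We fix an admissible $f$ and put
$$
W=Y/N,\quad H=(\CC^*)^r,\quad T=\CC^*,\quad \TT=H\times T,\quad
\Gamma=Q\times\TT.
$$
The group $T$ acts on $\PP^1$ by scaling the coordinate $s$. The orbifold
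of the introduction will be the quotient $[M/H]$ of a smooth variety $M$,
and we will work equivariantly on $M$ itself.

The \emph{frame bundle} of $r$ Cartier divisors is the principal
$H$-bundle of $r$-tuples of nonzero vectors in their line bundles. It is
canonically trivial away from the divisors. Let $P_Y$ be the frame bundle
of the $L_j$. By (i), the group $N$ acts freely on it, so
$$
M_0=P_Y/N
$$
is a smooth $Q\times H$-variety. The preimage of $\Delta_Y$ in $P_Y$
descends to a divisor $\Delta_0$ on $M_0$, which has simple normal
crossings by (ii). We also put $M_\infty=Z\times H$ and
$\Delta_\infty=\Delta_Z\times H$. These two pairs will be the ends of $M$.
The construction takes three steps.

\medskip
\emph{Step 1: the cobordism.}
The norm of $L_j$ is an effective $Q$-invariant Cartier divisor $\bar L_j$
on $W$ whose pullback to $Y$ is $nL_j$. We claim that
$\bar f\colon W\to Z$ is the blowup of a $Q$-invariant ideal $I$ such that
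$I\OO_W$ vanishes on all $\bar L_j$. Take an invariant ample Cartier
divisor $A_0$ on $W$ and put $A=A_0-\bar f^*\bar f_*A_0$. Then $A$ is
relatively ample and $\bar f_*A=0$, so $\bar f_*\OO(lA)\subseteq\OO_Z$.
For large $l$ this ideal generates $\OO(lA)$, hence $A\leq0$. Choose $l$
so that $lA-\sum_j\bar L_j$ is relatively very ample. Then
$I=\bar f_*\OO(lA-\sum_j\bar L_j)$ has the required properties. We denote
by $U\subseteq Z$ the complement of the subscheme $V(I)$.

Let $B'$ be the blowup of $Z\times\PP^1$ along $V(I)\times\{0\}$. It
contains the open set $B^\infty=Z\times(\PP^1\setminus\{0\})$. If
$\varphi_1,\ldots,\varphi_k$ are local generators of $I$, it also contains
the charts with coordinate rings
$$
\OO_Z[\varphi_1/\varphi_i,\ldots,\varphi_k/\varphi_i][s/\varphi_i].
$$
Their union $B^0$ is a line bundle over $W$, and $T$ acts on its fibers
with weight $1$.

On the preimage of $\bar L_j$ in $B^0$ we have
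$s=\varphi_i\cdot(s/\varphi_i)=0$. Thus its scheme-theoretic closure in
$B'$ does not meet $B^\infty$. Let $B$ be the blowup of $B'$ in the product
of the ideals of these $r$ closures. This changes neither $B^0$ nor
$B^\infty$. The variety $B$ is proper over $Z$, and it carries
$Q\times T$-invariant Cartier divisors which extend the preimages of the
$\bar L_j$ and do not meet $B^\infty$. Let $P\to B$ be their frame bundle.

\medskip
\emph{Step 2: extracting roots.}
Over $B^\infty$ we have $P=B^\infty\times H$. Consider the cover of this
open set given by the $n$-th power map of $H$, and let $M'$ be the
normalization of $P$ in it. The action of $\Gamma$ on $B^\infty\times H$
extends to $M'$. The finite map $M'\to P$ is equivariant if we let $H$ act
on $P$ through its $n$-th power, as we do from now on. The parts of $M'$
over $B^\infty$ and $B^0$ are
$$
M^\infty=B^\infty\times H,\qquad M^0=B^0\times_WM_0.
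$$
To check the second equality, let $P_W$ be the frame bundle of the
$\bar L_j$. Taking $n$-th tensor powers of vectors gives a finite
$N$-invariant map $P_Y\to P_W$. So $B^0\times_WM_0$ is finite over
$P|_{B^0}=B^0\times_WP_W$. It is smooth, and in the canonical
trivializations over $U$ the map is the $n$-th power on $H$. It is
therefore the normalization.

Thus $M^0$ and $M^\infty$ are line bundles over $M_0$ and $M_\infty$, and
$T$ acts on their fibers with weights $1$ and $-1$. We identify $M_0$ and
$M_\infty$ with the zero sections. They are closed and disjoint in $M'$,
being the preimages of the disjoint subvarieties $W$ and
$Z\times\{\infty\}$ of $B$, which are proper over $Z$.

\medskip
\emph{Step 3: the boundary.}
Let $v_1,\ldots,v_r$ be the coordinates on the factor $H$ of $M^\infty$.
A local generator $\omega$ of $m(K_Z+\Delta_Z)$ gives a $\TT$-invariant
rational $m$-canonical form
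$$
\Omega=\omega\wedge\Bigl(\frac{ds}s\wedge\frac{dv_1}{v_1}\wedge\dots
\wedge\frac{dv_r}{v_r}\Bigr)^{\otimes m}.
$$
On any equivariant resolution of $M'$ which does not change
$M^0\cup M^\infty$, we define a divisor $\Delta$, locally over $Z$, by
\begin{equation}\label{omega}
\divv\Omega=-m(\Delta+M_0+M_\infty).
\end{equation}
It does not depend on $\omega$ and is $\Gamma$-invariant.

On $M^\infty$ the divisor $\Delta$ is the preimage of $\Delta_\infty$. On
$M^0$ it is the preimage of $\Delta_0$. Indeed, the \'etale cover
$B^0\times_WP_Y$ of $M^0$ is, locally over $Y$, the product of $Y$ and
$\CC\times H$. The coordinates on $\CC\times H$ differ from
$s,v_1,\ldots,v_r$ by factors which are rational functions on $Y$. Such
factors do not affect $\Omega$, since $f^*\omega$ has top degree on $Y$,
and $\divv f^*\omega=-m\Delta_Y$.

We now apply Theorem \ref{res}(a) to $M'$ and then Theorem \ref{res}(b) to
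the support of $\Delta$. Neither step changes $M^0\cup M^\infty$. We call
the result $(M,\Delta)$ the \emph{master space} of $f$. It comes with a
proper equivariant morphism $M\to P$.

\begin{lemma}
The master space is a smooth $\Gamma$-pair.
\end{lemma}

\begin{proof}
It remains to show that $a>0$ for a component $E$ of $\Delta$ with
coefficient $1-a$. Over $U$ we have $M=U\times\PP^1\times H$ and $\Delta$
is the preimage of $\Delta_Z$, so $E$ does not dominate $Z$. At a general
point of its image choose coordinates $y_i$ on $Z$ such that both this
image and $\Delta_Z$ lie in the union of the coordinate hyperplanes. We may
take $\omega=\prod_iy_i^{mb_i}(\bigwedge_idy_i/y_i)^{\otimes m}$, where all
$b_i$ are positive. A wedge product of logarithmic differentials has at
most a simple pole along $E$. Hence \eqref{omega} gives
$a\geq\sum_ib_i\ord_E(y_i)>0$.
\end{proof}

\section{Pushforward formula}\label{sec.push}

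\begin{theorem}\label{push}
For every admissible morphism $f$,
$$
f_*\Ell_{orb}(Y,\Delta_Y,G)=\Ell_{orb}(Z,\Delta_Z,Q).
$$
\end{theorem}

\begin{proof}
Let $(M,\Delta)$ be the master space of $f$, and let $t$ be the first
Chern class of the character $\TT\to T$. We denote by $\int$ the
composition
$$
A_*^\TT(M)\to A_*^\TT(P)\cong A_*^T(B)\to A_*^T(Z)=A_*(Z)[t],
$$
and we also apply it to classes on closed invariant subvarieties of $M$.
It is linear over $\CC[t]$ and sends classes of invariant subvarieties
into $A_*(Z)$.

The group $H$ has finite stabilizers on $P$, hence on $M$. So if a
stabilizer in $\TT$ is infinite, its identity component is a subtorus
$S\cong\CC^*$ which maps to $T$ with some degree $d>0$. Finitely many $S$
occur, and their fixed loci are disjoint. We call the connected components
$F$ of these loci the \emph{fixed components}. Both $M_0$ and $M_\infty$
are fixed components, with $S=T$.

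Let $\gamma\in\Com(\Gamma)$ and let $C$ be a connected component of
$F\cap M^\gamma$. Since $S$ acts trivially on $C$, we have
$$
A^*_\TT(C)=A(C)[t],\qquad\text{where } A(C)=A^*_{\TT/S}(C).
$$
The torus $\TT/S$ has finite stabilizers on $C$. Therefore $A(C)$ is
spanned by invariant subvarieties, $\int$ maps it into $A_*(Z)$, and its
elements of positive degree are nilpotent. The Chern roots of a bundle on
$C$ of $S$-weight $w$ have the form $x+wt/d$, where the symmetric functions
of the $x$ lie in $A(C)$. All weights on the normal bundle
$N_{C/M^\gamma}$ are nonzero, so its top Chern class is invertible in
$A(C)[t,t^{-1}]$. We define
$$
R(\gamma,C)=\int\Res_{t=0}
\frac{\EE_\gamma(M,\Delta)|_C}{e(N_{C/M^\gamma})}\ \in\ A_*(Z).
$$
We will add up these classes in two ways, first for fixed $\gamma$ and then
for fixed $F$.

\begin{lemma}\label{loc}
For each $\gamma$, the sum of $R(\gamma,C)$ over all $F$ and $C$ is zero.
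Only finitely many of the classes $R(\gamma,C)$ are nonzero.
\end{lemma}

\begin{proof}
Let $\eta\in A^*_\TT(M^\gamma)$. On the complement of $\bigcup C$ in
$M^\gamma$ the stabilizers are finite, so $t^l\eta$ vanishes there for
large $l$. By excision, $t^l\eta$ is a sum of pushforwards of classes
$\eta_C$ on the $C$. The self-intersection formula gives
$t^l\eta|_C=e(N_{C/M^\gamma})\eta_C$. Hence
$$
\sum_C\int\frac{\eta|_C}{e(N_{C/M^\gamma})}=\int\eta.
$$
The right hand side is a polynomial in $t$ and has no residue. Applying
this to the homogeneous components of $\EE_\gamma(M,\Delta)$ proves the
first statement.

If $R(\gamma,C)\neq0$, then $N_{C/M^\gamma}\neq0$, so $g$ and $h$ fix a
point whose stabilizer in $\TT$ is finite. There are finitely many such
stabilizers. This bounds the orders of $g$ and $h$, and leaves finitely
many $\gamma$.
\end{proof}

\begin{lemma}\label{wall}
If $F$ is neither $M_0$ nor $M_\infty$, then the sum of $R(\gamma,C)$ over
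all $\gamma$ and all $C\subseteq F$ is zero.
\end{lemma}

\begin{proof}
For $(\mu,\nu)\in(\QQ/\ZZ)^2$ let $\gamma_{\mu,\nu}$ be obtained from
$\gamma=(g,h)$ by multiplying $g$ and $h$ by the elements
$\ee^{2\pi\ii\mu}$ and $\ee^{2\pi\ii\nu}$ of $S$. This is a free action on
$\Com(\Gamma)$ which does not change $F\cap M^\gamma$. So it suffices to
fix $\gamma$ and $C$ and to prove that
$\sum_{\mu,\nu}R(\gamma_{\mu,\nu},C)=0$.

Put $u=t/(2\pi\ii d)$ and write the roots of $TM|_C$ as
$(x_i+2\pi\ii w_iu,\alpha_i,\beta_i)$, where $w_i\in\ZZ$ are the weights
of $S$. Since $\Delta$ has normal crossings, there is a surjection
$$
TM|_C\to\bigoplus_{E_k\supseteq C}\OO(E_k)|_C,
$$
which is equivariant for $g$, $h$ and $\TT$. We put $b_i=a$ for the roots
that come from the sum of the $\OO(E_k)|_C$ with $E_k\supseteq C$ and
$a_k=a$, and $b_i=1$ for the roots of the kernel. If
$E_k\not\supseteq C$, then $S$ acts trivially on $\OO(E_k)|_C$, because the
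canonical section is invariant and generically nonzero on $C$. It also
acts trivially on the summands $\OO$ in the presentation of
$\mathcal N_a$. Using $\Phi_1\Psi_a=\Phi_a$, we get
$$
\frac{\EE_\gamma(M,\Delta)|_C}{e(N_{C/M^\gamma})}=\rho\,\Theta(u),
\qquad
\Theta(u)=\prod_{w_i\neq0}\Phi_{b_i}(x_i+2\pi\ii w_iu,\alpha_i,\beta_i).
$$
Here $\rho\in A(C)$ collects $e(TC)$ and all factors of weight zero, so it
is the same for all $\gamma_{\mu,\nu}$. We expand $\Theta$ in the
nilpotent classes $x_i$ and regard it as a meromorphic function of
$u\in\CC$ with values in a finite-dimensional subspace of $A(C)$. By
\eqref{phi}, all its poles lie in $\QQ+\QQ\tau$.

The weight of $S$ on the fibers of $\OO(m(K_M+\Delta))$ along $C$ is
$$
-m\sum_iw_i+m\sum_i(1-b_i)w_i=-m\sum_ib_iw_i.
$$
Since $C$ does not meet $M_0\cup M_\infty$, equation \eqref{omega} shows
that these fibers are generated by the invariant forms $\Omega$. Thus
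\begin{equation}\label{balance}
\sum_ib_iw_i=0.
\end{equation}

Passing from $\gamma$ to $\gamma_{\mu,\nu}$ adds $w_i\mu$ to $\alpha_i$
and $w_i\nu$ to $\beta_i$. By \eqref{phi} and \eqref{balance}, it replaces
$\Theta(u)$ by
$$
\Theta(u+\mu-\nu\tau)\,\ee^{2\pi\ii\nu z\sum_ib_iw_i}
=\Theta(u+\mu-\nu\tau).
$$
Integer $\mu$ and $\nu$ do not change the functions $\Phi_{b_i}$, so
$\Theta$ is periodic with respect to $\ZZ+\ZZ\tau$. Moreover,
$$
\sum_{\mu,\nu}R(\gamma_{\mu,\nu},C)=2\pi\ii d\int\rho
\sum_{(\mu,\nu)\in(\QQ/\ZZ)^2}\Res_{u=\mu-\nu\tau}\Theta(u).
$$
The last sum is the sum of all residues of an elliptic function, and it
vanishes.
\end{proof}

We return to the proof of Theorem \ref{push}. By Lemmas \ref{loc} and
\ref{wall}, the contributions of $M_0$ and $M_\infty$ add up to zero, and
it remains to compute them.

Write $\gamma=(\gamma',\sigma)$ with $\gamma'\in\Com(Q\times H)$ and
$\sigma\in\Com(T)$. Then $M_0\cap M^\gamma=M_0^{\gamma'}$. Near $M_0$ the
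master space is a line bundle over $M_0$, and $\Delta$ is the preimage of
$\Delta_0$. So on a component $C$ of $M_0^{\gamma'}$ we have
$$
\frac{\EE_\gamma(M,\Delta)|_C}{e(N_{C/M^\gamma})}
=\EE_{\gamma'}(M_0,\Delta_0)|_C\cdot\Phi_1(x+t,\alpha,\beta),
$$
where $(x+t,\alpha,\beta)$ is the root of this line bundle. The first
factor lies in $A(C)$. Since $T$ acts on the fibers with weight $1$, for
given $\gamma'$ and $C$ there is exactly one $\sigma$ for which $\alpha$
and $\beta$ are integers. The residue of the second factor is $c$ for this
$\sigma$ and zero for all others. Hence $M_0$ contributes
\begin{align*}
c\sum_{\gamma'\in\Com(Q\times H)}\int\EE_{\gamma'}(M_0,\Delta_0)
&=\frac cn\,(cn)^r\sum_{\gamma\in\Com(G)}f_*\EE_\gamma(Y,\Delta_Y)\\
&=c\,(cn)^r|Q|\,f_*\Ell_{orb}(Y,\Delta_Y,G).
\end{align*}
For the first equality we have applied Lemma \ref{free} to the principal
bundles $P_Y\to M_0$ and $P_Y\to Y$. The first has degree $n$, which gives
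the factor $1/n$. The second gives $c^r$. The factor $n^r$ is the degree
of $P_Y\to Y\times_WP_W$.

At $M_\infty$ the root is $(x-t,\alpha,\beta)$, so the residue is $-c$.
We apply Lemma \ref{free} to $Z\times H\to Z$ and note that $M_\infty$ has
degree $n^r$ over its image in $P$. The contribution of $M_\infty$ is
therefore
$$
-c\,(cn)^r|Q|\,\Ell_{orb}(Z,\Delta_Z,Q).
$$
Since $c\neq0$, the theorem follows.
\end{proof}

\begin{example}
Let $G=N$ be cyclic of order $n$ and let $f$ be a quotient map of curves.
Consider a totally ramified point of $Z$ with coefficient $1-a$ in
$\Delta_Z$. Take $r=1$, with $L_1$ and $V(I)$ reduced at this point. Apart
from the two ends there is one fixed component over it, with nonzero
weights $1$ and $-n$, and
$$
\Theta(u)=\Phi_{na}(2\pi\ii u,0,0)\,\Phi_a(-2\pi\ii nu,0,0).
$$
The poles of $\Theta$ are the $n^2$ points of order dividing $n$ on the
elliptic curve, one for each commuting pair in $G$.
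\end{example}

\section{Main theorem}\label{sec.main}

We now apply Theorem \ref{push} twice, first with trivial $N$ and then in
general. Let a finite group $G$ act on a Kawamata log-terminal pair
$(X,D)$. By a \emph{model} of $(X,D)$ we mean an equivariant proper
birational morphism $\pi\colon Y\to X$ such that the pullback
$(Y,\Delta_Y)$ is a smooth $G$-pair. Models exist by Theorem \ref{res}.

\begin{proposition}\label{indep}
Any two models are dominated by a quasiprojective model, and the class
$$
\Ell_{orb}(X,D,G):=\pi_*\Ell_{orb}(Y,\Delta_Y,G)\in A_*(X)
$$
does not depend on the model.
\end{proposition}

\begin{proof}
Let $Y_1$ and $Y_2$ be two models, and let $Y'$ be the component of
$Y_1\times_XY_2$ which dominates $X$. Chow's lemma gives a proper
birational morphism from a quasiprojective variety to $Y'$. The dominant
component of the fiber product over $Y'$ of the $G$-translates of this
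morphism is a quasiprojective $G$-variety. Theorem \ref{res} turns it into
a quasiprojective model $Y_3$. Both morphisms $Y_3\to Y_1$ and $Y_3\to Y_2$
are admissible with trivial $N$, so Theorem \ref{push} applies to them.
\end{proof}

The $G$-normal resolutions used in \cite{BL2} are models. By Remark
\ref{agree}, the class above is therefore the orbifold elliptic class
defined there.

\begin{theorem}\label{main}
Let a finite group $G$ act effectively on a Kawamata log-terminal pair
$(X,D)$. Let $N$ be a normal subgroup of $G$, with quotient variety
$\psi\colon X\to X/N$. Then
$$
\psi_*\Ell_{orb}(X,D,G)=\Ell_{orb}(X/N,D/N,G/N).
$$
In particular, for $N=G$ we obtain \eqref{mckay}.
\end{theorem}

\begin{proof}
Let $Z$ be a quasiprojective model of $(X/N,D/N)$ with its action of
$G/N$. The normalization of $Z$ in the function field of $X$ is a
quasiprojective $G$-variety, and it maps properly and birationally to $X$.
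We resolve it by Theorem \ref{res}(a). On the resolution we choose a
$G$-invariant reduced divisor $E$ which contains the boundary of the
pullback pair and all points with nontrivial stabilizer in $N$. By Theorem
\ref{res}(b), we may assume that $E$ has simple normal crossings.

Put $r=\dim X$. We blow up the locus where $r$ components of $E$ meet,
then the proper transform of the locus where $r-1$ components meet, and so
on, down to the double locus. All the centers are smooth and invariant. On
the resulting model $Y$ the preimage of $E$ is a simple normal crossing
divisor $L_1+\dots+L_r$, where $L_1$ is the proper transform of $E$ and the
other $L_j$ come from the successive blowups. Each $L_j$ is smooth and
$G$-invariant, though possibly disconnected or empty.

We claim that $f\colon Y\to Z$ is admissible. By construction it is proper,
$Y/N\to Z$ is birational, and $(Y,\Delta_Y)$ is the pullback of
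$(Z,\Delta_Z)$. Condition (ii) holds because all translates of a component
of $\Delta_Y$ are components of the same $L_j$. To check (i), let $g\in N$
fix $y$ and act trivially on all $\OO(L_j)|_y$. The surjection
$T_yY\to\bigoplus_{L_j\ni y}\OO(L_j)|_y$ remains surjective on the space of
$g$-invariants, which is $T_y(Y^g)$. So the component of $Y^g$ through $y$
is contained in none of the $L_j$. Since $N$ acts freely outside the $L_j$,
we get $g=1$.

The theorem now follows by pushing the equality of Theorem \ref{push}
forward from $Z$ to $X/N$.
\end{proof}

\begin{remark}
For smooth projective $X$ and $D=0$, taking degrees in \eqref{mckay} gives
the equality of the orbifold and singular elliptic genera conjectured in
\cite{BL1}. The factor $c^{\dim X}$ which appears there comes from a
different normalization of the singular elliptic genus.
\end{remark}

\section{Open questions}\label{sec.open}

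We close with two directions which we have not pursued.

Lemma \ref{wall} uses only the tangent weights of a fixed component and
the relation \eqref{balance}. This suggests that the proof should extend to
smooth Deligne--Mumford stacks which are not global quotients by finite
groups. One would need to construct the master space over such a stack and
to set up localization on its twisted sectors.

The positivity of the numbers $a_k$ on the master space is used only to
ensure that they are nonzero. It would be interesting to know for which
pairs that are not log-terminal one can find master spaces with this
property, and whether this leads to a definition of their elliptic classes.

\end{document}
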